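\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Two permutations for the Baumslag group]{Two explicit permutations embed
the von Neumann algebra of the Baumslag group
$\langle a,b\mid ab^{3}a^{-1}=b^{2}\rangle$ into $R^{\omega}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of R\u{a}dulescu's theorem
that the non-residually finite group
$\Gamma=\langle a,b\mid ab^{3}a^{-1}=b^{2}\rangle$ is hyperlinear and that its
von Neumann algebra embeds into $R^{\omega}$. We cut the circle
$\mathbb{Z}/m\mathbb{Z}$ into four arcs, and twist the affine action of $\Gamma$
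on it by one element of a finite group for each arc. The two resulting
permutations satisfy the relation outside a set of proportion $4/m$, and every
short nonempty reduced word in them has trace exactly zero.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we construct matrix models for the Baumslag (or Baumslag--Solitar)
group $\Gamma=\langle a,b\mid ab^{3}a^{-1}=b^{2}\rangle$ of \cite{BS}.
R\u{a}dulescu \cite{Ra} proved that $\mathcal{L}(\Gamma)$ embeds into
$R^{\omega}$, although $\Gamma$ is not residually finite. His proof uses
amalgamated free products of von Neumann algebras, the embeddability of free
group factors, and an amplification by tensor powers.

The later proofs go through soficity, which implies hyperlinearity \cite{ES1}.
The standard one, recorded in \cite[Example 4.6]{Pe} and attributed there to
Arzhantseva, starts from Kropholler's theorem \cite{Kr} that the second derived
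subgroup of $\Gamma$ is free. Free groups are residually solvable, hence so is
$\Gamma$; solvable groups are amenable; and F{\o}lner sets then give approximate
actions. Cornulier \cite[Section 3]{Co} instead identifies the kernel of
$\Gamma\rightarrow\mathbb{Z}$ with an infinite amalgam, which is locally
residually finite, and applies the theorem of Elek and Szab\'{o} \cite{ES2} on
extensions with amenable quotient. One can also appeal to the general theorem on
HNN extensions in \cite[Corollary 3.6]{CD}. Each of these arguments is quick to
quote, but combines a structure theorem for a subgroup of $\Gamma$ with a
permanence theorem for soficity.

We use neither. The matrices are given by formula (\ref{eq2}) below, and their
verification rests on one observation: if two points of a circle lie in the same
quarter, then three times their distance is less than a full turn. No
Bass--Serre theory, amenability, free probability or amplification enters the
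embedding, and Britton's lemma for $\Gamma$ comes out as a consequence. The one
auxiliary fact is the residual finiteness of a free group, whose proof we
include.

Several ingredients are borrowed. Perturbing $a$ by a free element that commutes
with a power of $b$ is R\u{a}dulescu's idea. The affine action on
$\mathbb{Z}/m\mathbb{Z}$ is the usual finite model of the solvable
Baumslag--Solitar groups (see \cite{HJ}), and a product of two finite sets with
a twisted action also appears in the extension theorem of \cite{ES2}. Our
contribution is the twist by four arcs, which we have not found in the
literature. The conclusions of Step IV below are known
(see \cite{BS}, \cite{Me}, \cite{St}), and are proved for completeness.

In the last section we treat other exponents. We also correct a parenthetical
note on property Gamma that accompanies the theorem in \cite{Ra}.\medskip

\emph{Definitions and Notations}: All abstract groups are countable, and i.c.c.\
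means that every conjugacy class other than $\{1\}$ is infinite. The von Neumann
algebra $\mathcal{L}(\Lambda)$ of a group $\Lambda$ is generated by the left
translations on $\ell^{2}(\Lambda)$. For nontrivial i.c.c.\ $\Lambda$ it is a
$\mathrm{II}_{1}$ factor.

We write $R$ for the hyperfinite $\mathrm{II}_{1}$ factor, $\tau$ for normalized
traces, and $\Vert x\Vert_{2}=\tau(x^{\ast}x)^{1/2}$. Fix a free ultrafilter
$\omega$ on $\mathbb{N}$. Then $R^{\omega}$ is the algebra of bounded sequences
in $R$, modulo those with $\lim_{\omega}\Vert x_{n}\Vert_{2}=0$. Its trace is
$\lim_{\omega}\tau(x_{n})$, and its unitary group is $\mathcal{U}(R^{\omega})$.

Every matrix algebra has a unital, trace preserving embedding into $R$, so we
may regard the permutations of a finite set as unitaries in $R$. For two such
permutations $P,Q$, the number $\tau(P)$ is the proportion of points fixed by
$P$, and $\Vert P-Q\Vert_{2}^{2}$ is twice the proportion of points at which $P$
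and $Q$ differ.

\section{Moments of permutations}

In this section we prove the main theorem. We begin with two standard facts.

\begin{proposition}
\label{prop}Let $\Lambda$ be a group and let
$\pi\colon\Lambda\rightarrow\mathcal{U}(R^{\omega})$ be a homomorphism with
$\tau(\pi(g))=0$ for all $g\neq1$. Then $\pi$ is injective and extends to a
trace preserving embedding $\mathcal{L}(\Lambda)\subseteq R^{\omega}$. Every
residually finite group has such a homomorphism.
\end{proposition}

\begin{proof}
Let $N$ be the von Neumann algebra generated by $\pi(\Lambda)$. The elements
$\pi(g)$, $g\in\Lambda$, form an orthonormal basis of $L^{2}(N,\tau)$, which
$\Lambda$ permutes by left translation. So the G.N.S.\ representation of $N$
identifies it with $\mathcal{L}(\Lambda)$. If $\Lambda$ is residually finite,
take decreasing normal subgroups $\Lambda_{n}$ of finite index with trivial
intersection, and let $\pi(g)$ be the sequence of left translations by $g$ on
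the sets $\Lambda/\Lambda_{n}$.
\end{proof}

\begin{definition}[\cite{Ra}]
A \emph{hyperlinear} group is an i.c.c.\ group that is isomorphic to a subgroup
of $\mathcal{U}(R^{\omega})$. (Later authors drop the i.c.c.\ condition.)
\end{definition}

\begin{theorem}
\label{main}The group $\Gamma=\langle a,b\mid ab^{3}a^{-1}=b^{2}\rangle$ is
hyperlinear and is not residually finite. Thus the residually finite i.c.c.\
groups form a proper subclass of the hyperlinear groups. Moreover,
$\mathcal{L}(\Gamma)$ is a non-hyperfinite $\mathrm{II}_{1}$ factor that embeds
into $R^{\omega}$.
\end{theorem}

\begin{proof}
Call a word
\[
W=b^{j_{0}}a^{\varepsilon_{1}}b^{j_{1}}\cdots a^{\varepsilon_{k}}b^{j_{k}},
\qquad k\geq0,\quad\varepsilon_{i}=\pm1,\quad j_{i}\in\mathbb{Z},
\]
\emph{reduced} if $3\nmid j_{i}$ whenever
$(\varepsilon_{i},\varepsilon_{i+1})=(1,-1)$, and $2\nmid j_{i}$ whenever
$(\varepsilon_{i},\varepsilon_{i+1})=(-1,1)$. Its length is $k+\sum|j_{i}|$. If
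the condition fails at $i$, the relation turns
$a^{\varepsilon_{i}}b^{j_{i}}a^{\varepsilon_{i+1}}$ into a power of $b$, which
lowers $k$. So every $g\neq1$ in $\Gamma$ is represented by a nonempty reduced
word.\medskip

\emph{Step} I. The two permutations.

Fix $n\geq1$. Choose a finite group $G$ and elements $s_{0},s_{1},s_{2},s_{3}$
of $G$ that satisfy no nonempty freely reduced relation of length at most $n$.
(Following Schreier, let $G$ be the symmetric group of the ball $V$ of radius
$n$ in the free group on four generators. Left multiplication by each generator
is a partial bijection of $V$; extend it to a permutation $s_{i}$. A word
$v\in V$, evaluated at the $s_{i}$, sends $1$ to $v$.)

Let $m=6n+1$. For $x\in\mathbb{Z}/m\mathbb{Z}$, with representative
$\bar{x}\in\{0,\dots,m-1\}$, put
\[
c(x)=\lfloor4\bar{x}/m\rfloor\in\{0,1,2,3\}.
\]
Thus $c$ cuts the circle $\mathbb{Z}/m\mathbb{Z}$ into four arcs. For
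$d\in\{2,3\}$ and any integer $j$ with $|j|\leq n$, we have
\begin{equation}
c(x)=c(y)\ \text{ and }\ dx=dy+j\ \text{ in }\mathbb{Z}/m\mathbb{Z}
\quad\Longrightarrow\quad d\mid j.\label{eq1}
\end{equation}
Indeed, $d(\bar{x}-\bar{y})-j$ is a multiple of $m$ of absolute value less than
$3m/4+n<m$, so it is zero.

Since $2$ and $3$ are invertible modulo $m$, the formulas
\begin{equation}
A(3x,g)=(2x,\,s_{c(x)}g),\qquad B(x,g)=(x+1,\,g)\label{eq2}
\end{equation}
define permutations $A=A_{n}$ and $B=B_{n}$ of
$(\mathbb{Z}/m\mathbb{Z})\times G$.\medskip

\emph{Step} II. These permutations have the following properties.\smallskip

Property 1) $AB^{3}$ and $B^{2}A$ agree outside a set of proportion
$4/m$.\smallskip

Property 2) If $W$ is a nonempty reduced word of length at most $n$, then
$W(A,B)$ has no fixed point.\smallskip

For Property 1, note that
\[
AB^{3}(3x,g)=(2x+2,\,s_{c(x+1)}g),\qquad B^{2}A(3x,g)=(2x+2,\,s_{c(x)}g),
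\]
and that $c(x+1)=c(x)$ for all but four values of $x$.

For Property 2, if $k=0$ then $W(A,B)$ shifts the first coordinate by $j_{0}$,
and $0<|j_{0}|<m$. Suppose $k\geq1$, and follow any point as the letters of $W$
act on it from right to left. For some $x_{i}$, the letter
$A^{\varepsilon_{i}}$ moves the first coordinate from $3x_{i}$ to $2x_{i}$ if
$\varepsilon_{i}=1$, and from $2x_{i}$ to $3x_{i}$ if $\varepsilon_{i}=-1$. In
total, the second coordinate is multiplied on the left by
\begin{equation}
s_{c(x_{1})}^{\varepsilon_{1}}s_{c(x_{2})}^{\varepsilon_{2}}\cdots
s_{c(x_{k})}^{\varepsilon_{k}}.\label{eq3}
\end{equation}
Between the letters $A^{\varepsilon_{i+1}}$ and $A^{\varepsilon_{i}}$ the first
coordinate increases by $j_{i}$. Hence
\begin{align*}
3x_{i}&=3x_{i+1}+j_{i}\qquad
\text{if }(\varepsilon_{i},\varepsilon_{i+1})=(1,-1),\\
2x_{i}&=2x_{i+1}+j_{i}\qquad
\text{if }(\varepsilon_{i},\varepsilon_{i+1})=(-1,1).
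\end{align*}
As $W$ is reduced, (\ref{eq1}) gives $c(x_{i})\neq c(x_{i+1})$ in both cases. So
(\ref{eq3}) is a freely reduced word of length $k\leq n$. It is therefore not
$1$ in $G$, and the point is moved.\medskip

\emph{Step} III. The embedding.

By Property 1, $\Vert A_{n}B_{n}^{3}-B_{n}^{2}A_{n}\Vert_{2}^{2}\leq8/(6n+1)$.
So $\pi(a)=(A_{n})_{n}$ and $\pi(b)=(B_{n})_{n}$ define a homomorphism
$\pi\colon\Gamma\rightarrow\mathcal{U}(R^{\omega})$. By Property 2, every
nonempty reduced word $W$ satisfies
\[
\tau(\pi(W))=\lim_{n\rightarrow\omega}\tau(W(A_{n},B_{n}))=0.
\]
By Proposition \ref{prop}, $\pi$ is injective and
$\mathcal{L}(\Gamma)\subseteq R^{\omega}$. We have also shown that nonempty
reduced words are different from $1$ in $\Gamma$.\medskip

\emph{Step} IV. The remaining assertions follow from this last fact.

\emph{The group $\Gamma$ is not residually finite.} The commutator
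\[
[aba^{-1},b]=aba^{-1}bab^{-1}a^{-1}b^{-1}
\]
is reduced, so it is not $1$. In a finite quotient, let $r$ be the order of $b$.
The conjugate elements $b^{3}$ and $b^{2}$ have the same order, so
$\gcd(r,3)=\gcd(r,2)$, and both equal $1$. Then $b$ is a power of $b^{3}$, so
$aba^{-1}$ is a power of $b^{2}$, and the commutator is trivial in the quotient.

\emph{The group $\Gamma$ is i.c.c.} It suffices to show that each $g\neq1$ has a
conjugate that commutes with no $a^{N}$, $N\geq1$. If $g=b^{j}$, let $\Gamma$
act on $\mathbb{Q}$ by $a(t)=2t/3$ and $b(t)=t+1$. Then $a^{N}ga^{-N}$ is the
translation by $(2/3)^{N}j\neq j$. Otherwise $g$ is given by a reduced word $W$
with $k\geq1$. Conjugation by $b^{l}$ replaces $(j_{0},j_{k})$ by
$(j_{0}+l,j_{k}-l)$. Choosing $l$ modulo $3$ and modulo $2$, we may assume that
$3\nmid j_{0}$, $3\nmid j_{k}$ and $2\nmid j_{k}$. Then $a^{N}Wa^{-N}W^{-1}$ is
reduced, and so is not $1$.

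\emph{The factor $\mathcal{L}(\Gamma)$ is not hyperfinite.} A nonempty freely
reduced word in $a$ and $bab^{-1}$ is reduced in our sense, since consecutive
nonzero powers of $a$ in it are separated by $b^{\pm1}$. So $\Gamma$ contains a
free group of rank two and is not amenable. A group whose von Neumann algebra is
hyperfinite is amenable \cite{Sc}.

Finally, residually finite i.c.c.\ groups are hyperlinear by Proposition
\ref{prop}, and $\Gamma$ shows that the inclusion is strict.
\end{proof}

\section{Other Baumslag--Solitar groups}

In this section we record that the exponents $3$ and $2$ only determine the
number of arcs. The result is again known, by the work cited in the
introduction.

\begin{proposition}
For all nonzero integers $p,q$, the von Neumann algebra of
$\langle a,b\mid ab^{p}a^{-1}=b^{q}\rangle$ embeds into $R^{\omega}$.
\end{proposition}

\begin{proof}
Let $D=\max(|p|,|q|)+1$. In Step I take $D$ elements $s_{0},\dots,s_{D-1}$, an
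integer $m>Dn$ prime to $pq$, and $c(x)=\lfloor D\bar{x}/m\rfloor$. Since
$(D-1)m/D+n<m$, the implication (\ref{eq1}) holds for $d\in\{p,q\}$. Put
$A(px,g)=(qx,s_{c(x)}g)$. The definition of a reduced word and Steps II and III
now apply with $p,q$ in place of $3,2$, and with the proportion $D/m$ in
Property 1.
\end{proof}

Since the models consist of permutations, they also show that these groups are
sofic.

\begin{remark}
The statement of the theorem in \cite{Ra} carries a parenthetical note, quoted
from another source, that $\mathcal{L}(\Gamma)$ does not have property Gamma. It
is used there only to conclude that $\mathcal{L}(\Gamma)$ is not hyperfinite. We
have left it out of Theorem \ref{main} because it is false. By a theorem of
Ozawa \cite[Theorem 1.4]{Ki}, the von Neumann algebra of
$\langle a,b\mid ab^{p}a^{-1}=b^{q}\rangle$ has property Gamma for all nonzero
$p,q$ with $|p|\neq|q|$. The conclusion drawn from the note is nevertheless
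correct, as Step IV shows.
\end{remark}

\end{document}
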